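\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\theoremstyle{definition}
\newtheorem{DEF}[THM]{Definition}
\newtheorem{EX}[THM]{Example}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\0}{\varnothing}
\newcommand{\AAA}{\mathbf{A}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\OK}{\overrightarrow{\mathbf{K}}}
\newcommand{\WW}{\mathbf{W}}
\newcommand{\GR}{\mathbf{GR}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\leT}{\le_T}

\title{Nested pre-adjunctions and forbidden substructures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pre-adjunctions transfer the Ramsey property, and many structural Ramsey theorems follow in this way from the Graham--Rothschild Theorem. Classes with forbidden substructures have largely resisted the method.

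We extend the transfer theorem to \emph{nested pre-adjunctions}, in which the letters of a parameter word carry parameter words of their own. For every monotone free amalgamation class in a finite relational language we determine exactly how many levels of words are needed. For example, ordered $K_n$-free graphs can be encoded with $d$ levels if and only if $n\le 2d+2$. In particular, they admit an ordinary pre-adjunction to the Graham--Rothschild category if and only if $n\le 4$.

Thus each additional level makes the transfer theorem strictly stronger. This refutes the hypothesis of Dasilva Barbosa and Ma\v sulovi\'c that the Finite Dual Ramsey Theorem is the strongest finite Ramsey statement with respect to pre-adjunctions. We also show that there is no strongest countable Ramsey category with finite hom-sets.

\bigskip
\noindent\textbf{AMS Subj.\ Classification (2020):} 05C55, 05D10, 18A99
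\end{abstract}

\section{Introduction}

Structural Ramsey theory has been shaped since the 1970s by the theorem of Ne\v set\v ril and R\"odl~\cite{NR}, whose unrestricted case is also due to Abramson and Harrington~\cite{AH}. A class of finite ordered structures has the \emph{Ramsey property} if for any two members $A$, $B$ and any $k$ some member $C$ has the following property: each $k$-coloring of the copies of $A$ in $C$ is constant within some copy of $B$. The theorem says that ordered relational structures have this property, and that they keep it when irreducible substructures, such as cliques, are forbidden. The second assertion is the harder one. The survey~\cite{HK} records that all its published proofs in full generality use the partite construction.

For unrestricted classes there is a shorter route, going back to Pr\"omel and Voigt (see \cite[Theorem 12.13]{Promel}): encode the structures by parameter words and apply the Graham--Rothschild Theorem~\cite{GR}. Ma\v sulovi\'c~\cite{M} formalized such encodings as \emph{pre-adjunctions}, proved that they transfer the Ramsey property, and applied this to posets and metric spaces. He remarked that the method did not appear to extend to forbidden substructures. Hubi\v cka~\cite{Hub} later encoded triangle-free graphs by parameter words, and certain forbidden cycles were treated in~\cite{cycles}. For larger cliques a different Ramsey theorem, about trees, has been used~\cite{successor}. Dasilva Barbosa and Ma\v sulovi\'c~\cite{DM} proposed pre-adjunctions as a measure of the strength of Ramsey statements. They showed that all versions of the Graham--Rothschild Theorem are equivalent to the Finite Dual Ramsey Theorem, and put forward the hypothesis that this is the strongest finite Ramsey statement.

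In this paper we strengthen the transfer theorem of~\cite{M} and determine how far both the old and the new theorem reach. After the preliminaries in Section~\ref{sec.prelim}, we consider in Section~\ref{sec.nested} the category $\WW(\CC)$ of words whose positions carry objects of $\CC$. Theorem~\ref{thm.transfer} says that a pre-adjunction to any of $\CC$, $\WW(\CC)$, $\WW(\WW(\CC)),\ldots$ suffices to transfer the Ramsey property from $\CC$. Starting from the trivial category we obtain categories $\WW_1,\WW_2,\ldots$, the first of which is the Graham--Rothschild category.

Our main result is Theorem~\ref{thm.main}. It states that the ordered members of a monotone free amalgamation class admit a pre-adjunction to $\WW_d$ \emph{if and only if} every minimal forbidden structure has rank at most $d$, where the rank is an explicit covering number. This applies to all free amalgamation classes in finite binary languages and to all classes of uniform hypergraphs given by forbidden irreducible (not necessarily induced) subhypergraphs. For $K_n$-free graphs the condition is $n\le 2d+2$, and for $K_n^{(r)}$-free $r$-uniform hypergraphs with $r\ge3$ it is $n\le rd+1$. We prove sufficiency in Section~\ref{sec.upper} and necessity in Section~\ref{sec.lower}. It follows that the categories $\WW_d$ strictly increase in strength, and that $K_5$-free graphs already refute the hypothesis of~\cite{DM}. In Section~\ref{sec.top} we show that no other countable category with finite hom-sets can be the strongest one either.

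The Ramsey property of free amalgamation classes is of course known. What is new is the existence and the nonexistence of the encodings. Our negative results concern pre-adjunctions, and we make no claim about the more general notion of modeling due to Solecki~\cite{Sol}.

\section{Preliminaries}\label{sec.prelim}

\subsection{Structures}

Until Section~\ref{sec.top} we work with finite, possibly empty, structures in a finite relational language whose arities lie between $1$ and $r$, where $r\ge2$. We use the same letter for a structure and its vertex set, and $X[S]$ is the substructure induced on $S$. A \emph{tuple of $X$} is a pair $(R,\bar x)$ with $\bar x\in R^X$, and its \emph{support} is the set of entries of $\bar x$. A \emph{face} of $X$ is the support of a tuple, provided it has at least two elements. A structure is \emph{irreducible} if any two distinct vertices lie in a common face.

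If $X$ and $Y$ induce the same structure on $X\cap Y$, their \emph{free amalgam} is the structure on $X\cup Y$ whose tuples are those of $X$ and those of $Y$. A \emph{free amalgamation class} is a nonempty class $\KK$ closed under isomorphisms, substructures and free amalgams. A structure belongs to such a class if and only if all its irreducible substructures do.

Write $X\sqsubseteq Y$ if $X$ arises from a substructure of $Y$ by deleting some faces. Here, to delete a face $e$ is to delete all the tuples with support exactly $e$. A free amalgamation class $\KK$ is \emph{monotone} if $X\sqsubseteq Y\in\KK$ implies $X\in\KK$. Its \emph{obstructions} are the $\sqsubseteq$-minimal structures outside $\KK$. They are irreducible. If $r=2$ then every free amalgamation class is monotone, since an irreducible substructure of $X\sqsubseteq Y$ is then a substructure of $Y$.

\begin{DEF}\label{def.rank}
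The \emph{rank} of an irreducible structure $N$ with at least two vertices is the least $d\ge1$ for which there are faces $e_1,\ldots,e_{d+1}$, not necessarily distinct, such that every face of $N$
\begin{itemize}
\item has at most one vertex outside $e_1\cup\dots\cup e_{d-1}\cup e_d$, or
\item is contained in $e_1\cup\dots\cup e_{d-1}\cup e_{d+1}$.
\end{itemize}
One-vertex structures have rank $1$.
\end{DEF}

The rank is finite because the faces cover $N$. If at least two vertices lie outside $e_1\cup\dots\cup e_d$, then by irreducibility they all lie in $e_{d+1}$. So a structure of rank at most $d$ has at most $(d+1)r$ vertices.

\begin{EX}\label{ex.rank}
$(a)$ For $r=2$, an irreducible structure on $n$ vertices has rank at most $d$ if and only if $n\le 2d+2$. For the ``if'' part, take $d+1$ faces which cover the vertices.

$(b)$ For $n>r\ge3$, the complete hypergraph $K^{(r)}_n$ has rank at most $d$ if and only if $n\le rd+1$. The ``if'' part is clear. If $n\ge rd+2$, two vertices $x,y$ lie outside $e_1\cup\dots\cup e_d$. Every vertex lies in a face together with $x$ and $y$, so the $d$ faces $e_1,\ldots,e_{d-1},e_{d+1}$ would have to cover all $n$ vertices.
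\end{EX}

\subsection{Categories and rigid surjections}

By $\OK$ we denote the category of all members of $\KK$ equipped with arbitrary linear orders, with order-preserving embeddings as morphisms. The order plays no role in the notions of face and irreducibility. There is at most one isomorphism between two ordered structures, and we identify isomorphic ones when convenient. If $H$ is a functor on a category of structures, $u:H(X)\to Y$ and $S\subseteq X$, then $u|S$ stands for $u\cdot H(X[S]\hookrightarrow X)$. A category is \emph{directed} if any two objects have morphisms to a common object.

For a surjection $w:I\to J$ of nonempty finite chains put $w^\flat(j)=\min w^{-1}(j)$. The surjection is \emph{rigid} if $w^\flat$ is strictly increasing. Rigid surjections are closed under composition and satisfy
\begin{equation}\label{eq.galois}
w\circ w^\flat=\id,\qquad w^\flat\circ w\le\id,\qquad (v\circ w)^\flat=w^\flat\circ v^\flat .
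\end{equation}
Conversely, if $s:J\to I$ is strictly increasing, $w\circ s=\id$ and $s\circ w\le \id$, then $w$ is rigid and $w^\flat=s$. This description by Galois connections is the one used by Solecki~\cite{SolTrees}.

\subsection{The Ramsey property and pre-adjunctions}

We write $C\longrightarrow(B)^A_k$ if for each $k$-coloring of $\hom(A,C)$ there is a $w:B\to C$ such that $w\cdot\hom(A,B)$ is monochromatic. A category has the \emph{Ramsey property} if such a $C$ exists whenever $k\ge2$ and $\hom(A,B)\ne\0$. It suffices to check this for $k=2$. We use three standard facts.
\begin{itemize}
\item[(R1)] By iterating the Ramsey property, given $A_1,\ldots,A_n$, $B$ and $k$ one finds a $C$ such that for any $k$-colorings of the sets $\hom(A_i,C)$ a single $w:B\to C$ makes each $w\cdot\hom(A_i,B)$ monochromatic (or empty).
\item[(R2)] A finite product of categories with finite hom-sets and the Ramsey property has the Ramsey property (see \cite[Theorem 3.2]{M2}).
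\item[(R3)] \emph{Finite Dual Ramsey Theorem}~\cite{GR}. For all $a\le b$ and $k$ there is an $n$ such that for each $k$-coloring of the rigid surjections $[n]\to[a]$ there is a rigid surjection $u:[n]\to[b]$ for which all $v\circ u$, with $v:[b]\to[a]$ rigid, have the same color. Here $[n]=\{1,\ldots,n\}$.
\end{itemize}

A \emph{pre-adjunction from $\DD$ to $\CC$}~\cite{M} consists of maps $F:\Ob(\DD)\rightleftarrows\Ob(\CC):G$ and maps $\Phi:\hom_\CC(F(B),Y)\to\hom_\DD(B,G(Y))$ such that
\begin{itemize}
\item[(PA)] for all $u:F(B)\to Y$ and $f:A\to B$ there is a $v:F(A)\to F(B)$ with $\Phi(u)\cdot f=\Phi(u\cdot v)$.
\end{itemize}
No functoriality is assumed. Following~\cite{DM} we write $\DD\leT\CC$ if a pre-adjunction exists. Pre-adjunctions compose, so $\leT$ is transitive.

\begin{THM}[{\cite[Theorem 3.2]{M}}]\label{thm.old}
If $\DD\leT\CC$ and $\CC$ has the Ramsey property, then so does $\DD$. More precisely, if $Y\longrightarrow(F(B))^{F(A)}_k$, then each $k$-coloring of $\hom(A,G(Y))$ is constant on $\Phi(u)\cdot\hom(A,B)$ for some $u\in\hom(F(B),Y)$.
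\end{THM}

The second sentence is what the proof in~\cite{M} shows: pull the coloring back along $\Phi$, choose a monochromatic $u$, and apply (PA).

\section{The Ramsey property and nested pre-adjunctions}\label{sec.nested}

\begin{DEF}
For a category $\CC$, the objects of $\WW(\CC)$ are the nonempty finite sequences $(A_1,\ldots,A_a)$ of objects of $\CC$. We call $A_i$ the \emph{coefficient} at the \emph{position} $i$. A morphism $(A_1,\ldots,A_a)\to(B_1,\ldots,B_b)$ is a pair $(v,(f_j)_{j\in[b]})$, where $v:[b]\to[a]$ is a rigid surjection and $f_j:A_{v(j)}\to B_j$. We call $f_j$ its \emph{component} at $j$. Composition is given by
$$
(u,(g_j)_j)\cdot(v,(f_i)_i)=\big(v\circ u,\ (g_j\cdot f_{u(j)})_j\big).
$$
Put $\WW^0(\CC)=\CC$ and $\WW^{d+1}(\CC)=\WW(\WW^d(\CC))$. A \emph{$d$-nested pre-adjunction from $\DD$ to $\CC$} is a pre-adjunction from $\DD$ to $\WW^d(\CC)$.
\end{DEF}

We allow the positions to form any nonempty finite chain, identified with some $[n]$.

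\begin{THM}\label{thm.transfer}
Let $\CC$ have the Ramsey property and let $d\ge0$. If $d\ge1$, assume also that $\CC$ is directed and has finite hom-sets. If there is a $d$-nested pre-adjunction from $\DD$ to $\CC$, then $\DD$ has the Ramsey property. Moreover, there is then also a $(d+1)$-nested pre-adjunction from $\DD$ to $\CC$.
\end{THM}
\begin{proof}
If $\CC$ is directed and has finite hom-sets, the same is clearly true of $\WW(\CC)$. By induction and Theorem~\ref{thm.old}, the first assertion follows once we show that $\WW(\CC)$ inherits the Ramsey property.

Take $A=(A_1,\ldots,A_a)$ and $B=(B_1,\ldots,B_b)$ with $a\le b$, and $k\ge 2$. Choose $n$ by (R3), and choose an object $Z$ with morphisms $\iota_i:B_i\to Z$. For a rigid surjection $w:[n]\to[a]$ let $A_w=(A_{w(1)},\ldots,A_{w(n)})$, an object of the product category $\CC^n$. By (R2) we can apply (R1) in $\CC^n$ to the objects $A_w$ and $(Z,\ldots,Z)$. Let $Y=(Y_1,\ldots,Y_n)$ be the resulting object.

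The set $\hom_{\WW(\CC)}(A,Y)$ is the disjoint union of the sets $\hom_{\CC^n}(A_w,Y)$. So, given a $k$-coloring of it, there are $z_j:Z\to Y_j$ such that the color of $(w,(z_j\cdot f_j)_j)$ depends only on $w$. This colors the rigid surjections $[n]\to[a]$, where those $w$ with no such morphism get an arbitrary color. Choose $u:[n]\to[b]$ by (R3). Then $(u,(z_j\cdot\iota_{u(j)})_j):B\to Y$ is monochromatic.

For the second assertion it suffices to note that $\CC\leT\WW(\CC)$ for every $\CC$. Put $F(A)=(A)$, $G(Y_1,\ldots,Y_n)=Y_1$ and $\Phi(w,(f_j)_j)=f_1$. Then (PA) holds with $v=(\id,(f))$.
\end{proof}

The case $d=0$ is Theorem~\ref{thm.old}. The argument for $\WW(\CC)$ is an instance of a known pattern, in which a Ramsey base is combined with Ramsey fibers; see Hadek~\cite[Theorem 1.4]{Hadek} for a general form. The work lies in showing what nested pre-adjunctions can encode.

\begin{EX}\label{ex.GR}
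Let $\WW_0$ be the category with one object and one morphism, and let $\WW_d=\WW^d(\WW_0)$. Each $\WW_d$ is directed, has finite hom-sets and has the Ramsey property. The morphisms of $\WW_1$ are rigid surjections, that is, parameter words over the empty alphabet. For the Graham--Rothschild category $\GR(A,X)$ of parameter words over any finite alphabet $A$ we have $\WW_1\leT\GR(A,X)\leT\WW_1$ by~\cite{DM}. A morphism of $\WW_2$ is a parameter word with another parameter word attached at every position, and so on.
\end{EX}

\section{Classes with forbidden substructures}\label{sec.upper}

\begin{THM}\label{thm.main}
Let $\KK$ be a monotone free amalgamation class in a finite relational language and let $d\ge1$. Then $\OK\leT\WW_d$ if and only if every obstruction of $\KK$ has rank at most $d$.
\end{THM}

In this section we prove that the condition is sufficient. Let us first describe the idea for graphs. The word of a graph will have a position for every way of placing at most two distinguished vertices inside or outside it. At the position which distinguishes the ends of an edge, every other vertex records its adjacency to these two ends. If the graph is $K_n$-free, the common neighbors form a $K_{n-2}$-free graph, and this is left to the coefficient at that position. Using one-point extensions as positions is an idea of Hubi\v cka~\cite{Hub}, related to the use of downsets in~\cite{M}. Lowering the clique number by passing to neighborhoods is classical; see Folkman~\cite{Folkman}.

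For $U\in\OK$ let $\OK_U$ be the category of those $X\in\OK$ which contain $U$ as a substructure and as an initial segment, with embeddings that fix $U$ pointwise. A \emph{letter} of $X\in\OK_U$ is a pair $q=(E,\bar p)$ such that
\begin{itemize}
\item $E\in\KK$ contains $X$, with its order ignored, as a substructure;
\item $\bar p=(p_1,\ldots,p_s)$, where $0\le s\le r$, lists distinct vertices of $E\setminus U$, called the \emph{pins}; and
\item $E=X\cup\{p_1,\ldots,p_s\}$.
\end{itemize}
Letters are taken up to isomorphisms that fix $X$ pointwise and respect the list of pins. They form a nonempty finite set $L(X)$. A pin is \emph{inner} if it lies in $X$ and \emph{outer} otherwise. Let $E_q$ be $E$ ordered as follows: first $U$, then $p_1,\ldots,p_s$, then the rest of $X$ in its own order. Let $U_q=E_q[U\cup\{p_1,\ldots,p_s\}]$, so that $E_q\in\OK_{U_q}$.

Let $g:X\to X'$ be a morphism of $\OK_U$, viewed as an inclusion. Define $g^*:L(X')\to L(X)$ by restricting $E$ to $X$ and the pins. Then $U_{g^*q}=U_q$, and $g$ induces a morphism $g_q:E_{g^*q}\to E_q$ of $\OK_{U_q}$.

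\begin{LEM}\label{lem.letters}
The sets $L(X)$ can be linearly ordered, invariantly under isomorphisms, so that every $g^*$ is a rigid surjection.
\end{LEM}
\begin{proof}
A letter is determined by its \emph{code} $(s,J,\Gamma)$. Here $J=\{(i,p_i):p_i\text{ is inner}\}$, and $\Gamma$ is the set of the tuples of $E$ that contain an outer pin, with each outer pin $p_i$ written as a formal symbol $*_i$. Fix an order of the relation symbols, and put $*_1<\dots<*_r$ below all the vertices of $X$. Order the possible elements of $J$, and those of $\Gamma$, lexicographically. Of two different sets of such elements, declare the larger to be the one that contains the maximum of their symmetric difference. This order extends inclusion. Now compare letters by $s$, then by $J$, and then by $\Gamma$.

For an inclusion $g:X\to X'$ define $g_*:L(X)\to L(X')$ by replacing $E$ with the free amalgam of $E$ and $X'$ over $X$. This does not change the code, so $g_*$ is strictly increasing. Clearly $g^*g_*=\id$. Passing from $q\in L(X')$ to $g_*g^*q$ keeps $s$ and replaces $J$ by a subset. If $J$ is unchanged, the outer pins are unchanged and $\Gamma$ is replaced by a subset. Hence $g_*g^*q\le q$, and $g^*$ is rigid.
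\end{proof}

We define functors $H^d_U:\OK_U\to\WW_d$ by recursion on $d$, for all $U$ at once. For $d=0$ there is only one functor. For $d\ge1$ and $g:X\to X'$ put
$$
H^d_U(X)=\big(H^{d-1}_{U_q}(E_q)\big)_{q\in L(X)},\qquad
H^d_U(g)=\Big(g^*,\big(H^{d-1}_{U_q}(g_q)\big)_{q\in L(X')}\Big).
$$
This is a functor because $(hg)^*=g^*h^*$ and $(hg)_q=h_q\circ g_{h^*q}$. The construction is invariant under isomorphisms.

Let $V$ be a finite chain, and let $(e_t)_{t\in T}$ be a finite family of subsets of $V$ of size at most $r$ such that any two distinct elements of $V$ lie in a common $e_t$. Let $U\in\OK$ have its vertices in $V$; its order need not be that of $V$. A \emph{$d$-system over $U$} consists of an object $Y$ of $\WW_d$ and, for each $t\in T$,
\begin{itemize}
\item a structure $X_t\in\OK_U$ on $U\cup e_t$, in which $e_t\setminus U$ is ordered as in $V$, and
\item a morphism $u_t:H^d_U(X_t)\to Y$,
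\end{itemize}
such that for all $t,t'\in T$ we have
\begin{equation}\label{eq.system}
X_t[S]=X_{t'}[S]\quad\text{and}\quad u_t|S=u_{t'}|S
\end{equation}
whenever $S=U$, or $S=U\cup\{x\}$ with $x\in e_t\cap e_{t'}$. The next lemma trades one level of nesting for one more set in $U$.

\begin{LEM}\label{lem.step}
Let $(X_t,u_t)_{t\in T}$ be a $d$-system over $U$, where $d\ge1$, and let $t_0\in T$. Then there is a $(d-1)$-system $(X'_t,u'_t)_{t\in T}$ over $U'=X_{t_0}$ such that, orders ignored, each $X_t$ is a substructure of $X'_t$. In particular, $X_t$ and $X_{t_0}$ have the same tuples on their intersection.
\end{LEM}
\begin{proof}
Let $\bar p=(p_1,\ldots,p_s)$ list $e_{t_0}\setminus U$ increasingly, so that $(X_{t_0},\bar p)$ is a letter of $X_{t_0}$. Let $w_t$ be the rigid surjection of $u_t$. Choose a position $j$ of $Y$ with $w_{t_0}(j)=(X_{t_0},\bar p)$, and put $q_t=w_t(j)\in L(X_t)$. By \eqref{eq.system}, all the $q_t$ have the same restriction to $U$. So they all have $s$ pins, and $U_{q_t}\cong U'$.

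For $x\in e_t\setminus U$, whether $x$ is the $i$th pin of $q_t$ can be read from the restriction of $q_t$ to $U\cup\{x\}$. The answer is therefore the same for all $t$ with $x\in e_t$. For $x=p_i$ it is yes, as $t_0$ shows. For $x\ne p_i$ it is no: some $e_t$ contains both $x$ and $p_i$, and the $i$th pin of that $q_t$ is $p_i$. Thus the $i$th pin of $q_t$ is $p_i$ if $p_i\in e_t$. Otherwise it is an outer pin, and we name it $p_i$.

With these names, $X'_t=E_{q_t}$ is an object of $\OK_{U'}$ on $U'\cup e_t$ which contains $X_t$. Let $u'_t:H^{d-1}_{U'}(X'_t)\to Y_j$ be the component of $u_t$ at $j$. For $S$ as in \eqref{eq.system}, the letter of $u_t|S$ at $j$ is $(X'_t[S\cup U'],\bar p)$, and the component of $u_t|S$ at $j$ is $u'_t|(S\cup U')$. Hence \eqref{eq.system} for the old system implies \eqref{eq.system} for the new one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}, sufficiency]
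Assume that all the obstructions have rank at most $d$. Put $H=H^d_\0$ and $F(A)=H(A)$. For an object $Y$ of $\WW_d$, the vertices of $G(Y)$ are the pairs $(P,c)$, where $P$ is a one-vertex member of $\OK$, taken up to isomorphism, and $c:H(P)\to Y$. For $u:H(A)\to Y$ define
$$
\Phi(u):A\to G(Y),\qquad x\mapsto\big(A[\{x\}],\,u|\{x\}\big).
$$
The tuples of $G(Y)$ are the images of the tuples of $A$ under $\Phi(u)$, for all $A\in\OK$ and all $u$. For a vertex $(P,c)$ with $P=\{x\}$, call its \emph{key} the first position of $Y$ that the rigid surjection of $c$ sends to the letter $(P,(x))$. Order $G(Y)$ by keys, breaking ties arbitrarily.

Since $\Phi(u)\circ f=\Phi(u\cdot H(f))$, the requirement (PA) holds. It remains to prove two claims.

\medskip
\emph{Claim 1. Each $\Phi(u)$ is an embedding of ordered structures.}

For $x\in A$, the only letter of $A$ that restricts to $(A[\{x\}],(x))$ is $(A,(x))$. So the key of $\Phi(u)(x)$ is the first occurrence of $(A,(x))$ in $u$. These letters increase with $x$, and the surjection of $u$ is rigid. Hence $\Phi(u)$ is strictly increasing.

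By definition $\Phi(u)$ preserves tuples. Conversely, take a tuple of $G(Y)$ whose support $S$ lies in the image of $\Phi(u)$. It comes from some $u':H(A')\to Y$. Restrict $u$ and $u'$ to the preimages of $S$, and identify these preimages with $S$. We get a $d$-system over $\0$ with $V=e_1=e_2=S$. Indeed, the two morphisms agree on each vertex, and hence also on $\0$. By Lemma~\ref{lem.step} the two structures on $S$ coincide, so the tuple also comes from $A$.

\medskip
\emph{Claim 2. $G(Y)\in\OK$.}

Suppose that $N\sqsubseteq G(Y)$ is an obstruction. The vertex $(P,c)$ is the image of $\Phi(c)$, so by Claim~1 it induces a copy of $P$. Hence $|N|\ge2$. Each face $e$ of $N$ lies in the image of some $\Phi(u)$. Restricting $u$ we get $u_e:H(G(Y)[e])\to Y$ such that $u_e|\{x\}=c$ for each vertex $x=(P,c)$ of $e$. Since any two vertices of $N$ lie in a common face, all the $u_e$ agree on $\0$. So they form a $d$-system over $\0$ indexed by the faces of $N$.

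Take $e_1,\ldots,e_{d+1}$ as in Definition~\ref{def.rank}. (If the rank is less than $d$, add arbitrary faces at the beginning of the list.) Apply Lemma~\ref{lem.step} to $e_1,\ldots,e_{d-1}$ in turn. We get a $1$-system $(X_e)$ over a structure $U$ on $e_1\cup\dots\cup e_{d-1}$ with $X_e[e]=G(Y)[e]$. Here and below we ignore the orders. We now apply the lemma to this $1$-system in two different ways. Applied to $e_{d+1}$, it gives
\begin{equation}\label{eq.overlap}
X_{e_{d+1}}[e]=X_e[e]\quad\text{for every face } e\subseteq U\cup e_{d+1}.
\end{equation}
Applied to $e_d$, it gives a $0$-system $(X'_e)$ over a structure $U'$ on $U\cup e_d$.

Choose a face $e^*\supseteq N\setminus U'$, taking $e^*=e_{d+1}$ if $|N\setminus U'|\ge2$. This is possible by the remark after Definition~\ref{def.rank}. Then $M=X'_{e^*}$ belongs to $\KK$ and has the same vertices as $N$. Let $e$ be a face of $N$. If $e$ has at most one vertex outside $U'$, then $M[e]=X'_e[e]=G(Y)[e]$ by \eqref{eq.system}. Otherwise $e^*=e_{d+1}$ and $e\subseteq U\cup e^*$, so $M[e]=X_{e^*}[e]=G(Y)[e]$ by \eqref{eq.overlap}. Thus $M$ agrees with $G(Y)$ on every face of $N$. Since these faces cover $N$, we get $N\sqsubseteq M\in\KK$, which contradicts monotonicity.
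\end{proof}

Together with Theorem~\ref{thm.transfer}, this gives the Ramsey property of $\OK$ whenever $\KK$ is monotone and has finitely many obstructions. Let us note that the Ne\v set\v ril--R\"odl Theorem for an arbitrary free amalgamation class $\KK$ follows. The only further ingredient is the initial ``picture'' of the partite construction~\cite{NR89}.

Given $A,B\in\OK$, take an ordered structure $C_0\longrightarrow(B)^A_k$, using the class with no obstructions. Let $\KK'$ consist of the graphs with vertices labeled by elements of $C_0$ in which the labels of each clique are distinct and induce a member of $\KK$ in $C_0$. This is a binary free amalgamation class with finitely many obstructions. Embeddings $f:A\to C_0$ and $g:B\to C_0$ define ordered labeled cliques $A_f$ and $B_g$. Apply (R1) to all the $A_f$ and an ordered disjoint union of all the $B_g$. On the resulting graph define a structure $C$ whose tuples are those that lie in a clique and whose labels form a tuple of $C_0$. The irreducible substructures of $C$ are in $\KK$, so $C\in\OK$. Given a coloring of $\hom(A,C)$, there is a copy of the disjoint union in which the color of a copy of $A_f$ depends only on $f$. By the choice of $C_0$, one of the $B_g$ in it is monochromatic.

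\section{Lower bounds on the number of levels}\label{sec.lower}

We now prove necessity in Theorem~\ref{thm.main}. We first show that no \emph{functor} into $\WW_d$ can prevent the faces of an obstruction of large rank from being glued together. We then extract a functor from an arbitrary pre-adjunction.

Fix an obstruction $N$ of $\KK$ with at least two vertices and a linear order on $N$, and put $m=7|N|$. For $d\ge1$, call $U\subseteq N$ \emph{$d$-small} if there are no faces $e_1,\ldots,e_{d+1}$ such that every face has at most one vertex outside $U\cup e_1\cup\dots\cup e_d$ or is contained in $U\cup e_1\cup\dots\cup e_{d-1}\cup e_{d+1}$. Thus $\0$ is $d$-small if and only if the rank of $N$ exceeds $d$. If $U$ is $d$-small, then the union of $U$ and any $d$ faces is a proper subset of $N$, so it induces a member of $\KK$. If in addition $d\ge2$, then $U\cup e$ is $(d-1)$-small for every face $e$.

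Let $\AAA_U$ be the category of those members of $\OK$ which have at most $m$ vertices and contain the ordered structure $N[U]$, with embeddings that fix $U$ pointwise. Here $U$ need not be an initial segment.

\begin{LEM}\label{lem.glue}
Let $U$ be $d$-small and let $H:\AAA_U\to\WW_d$ be a functor. Then there are an object $Y$ and morphisms $c_e:H(N[U\cup e])\to Y$, one for each face $e$ of $N$, such that
$$
c_e|(U\cup\{x\})=c_{e'}|(U\cup\{x\})\quad\text{whenever } x\in e\cap e'.
$$
\end{LEM}
\begin{proof}
We use induction on $d$, and treat the case $d=1$ together with the induction step. Write $N_e=N[U\cup e]$. For a morphism $g$ of $\AAA_U$ let $g^*$ be the rigid surjection of $H(g)$, and let $g_*=(g^*)^\flat$. The maps $g_*$ are strictly increasing, and $(hg)_*=h_*g_*$ by \eqref{eq.galois}.

A \emph{join} of faces $e_0$ and $e$ is an object of $\AAA_U$ on the set $U\cup e_0\cup e$, ordered as in $N$, which has $N_{e_0}$ and $N_e$ as substructures. We single out a join $T(e_0,e)$. For $d\ge2$ it is $N[U\cup e_0\cup e]$. For $d=1$ we keep only those tuples of $N[U\cup e_0\cup e]$ whose support has at most one vertex outside $U\cup e_0$ or is contained in $U\cup e$. In both cases $T(e_0,e)\sqsubseteq N$, and $T(e_0,e)\ne N$ because $U$ is $d$-small. So $T(e_0,e)\in\OK$. Note also that
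\begin{equation}\label{eq.join}
N[U\cup e_0\cup\{x\}]\text{ is a substructure of }T(e_0,e)\text{ for each }x\in e.
\end{equation}

An \emph{item} is a pair $(e,i)$, where $e$ is a face and $i$ is a position of $H(N_e)$. We compare items $(e,i)$ and $(e',i')$ \emph{in a join $T$} of $e$ and $e'$ by comparing the positions $(N_e\hookrightarrow T)_*(i)$ and $(N_{e'}\hookrightarrow T)_*(i')$ of $H(T)$.

\medskip
\emph{Claim. There are no items $\alpha_0,\alpha_1,\alpha_2,\alpha_3=\alpha_0$ and joins $T_1,T_2,T_3$ such that $\alpha_{t-1}\le\alpha_t$ in $T_t$ for $t=1,2,3$, with at least one inequality strict.}

Suppose there are. Write $\alpha_t=(e_t,i_t)$ and extend all the data periodically up to $t=6$. We unwind the cycle into a structure $X\in\KK$. Start from $P_0=N_{e_0}$. At step $t=1,\ldots,6$ freely amalgamate a new copy of $T_t$ over $P_{t-1}$, and let $P_t$ be the copy of $N_{e_t}$ inside it. Let $\iota_t:N_{e_t}\to X$ be the embedding onto $P_t$. Then $|X|\le m$, each vertex of $X$ is a copy of a vertex of $N$, and different copies of the same vertex are created at different steps.

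Order the vertices of $X$ by their originals in $N$. Copies of the same vertex are ordered by increasing time of creation to get $X^+$, and by decreasing time of creation to get $X^-$. In both orders the copies of the $T_t$ are ordered substructures. Hence
\begin{equation}\label{eq.drift}
(\iota_0)_*(i_0)<(\iota_6)_*(i_0)
\end{equation}
holds in both $H(X^+)$ and $H(X^-)$. It then holds in both $H(Q^+)$ and $H(Q^-)$, where $Q^\pm=X^\pm[P_0\cup P_6]$.

Let $Z=\bigcap_t(U\cup e_t)$. The maps $\iota_0$ and $\iota_6$ agree on $Z$. A vertex $x\in N_{e_0}\setminus Z$ is missing from $N_{e_1}=N_{e_4}$ or from $N_{e_2}=N_{e_5}$. So $\iota_0(x)$ can lie only in the copies of $T_1$ and $T_2$, and $\iota_6(x)$ only in the copies of $T_5$ and $T_6$. Therefore $X[P_0\cup P_6]$ is the free amalgam of two copies of $N_{e_0}$ over $Z$. Exchanging these two copies is an isomorphism $Q^+\to Q^-$ in $\AAA_U$ which interchanges $\iota_0$ and $\iota_6$. It turns \eqref{eq.drift} for $Q^+$ into the reverse of \eqref{eq.drift} for $Q^-$. This contradiction proves the claim.

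\medskip
Taking $\alpha_2=\alpha_0$ in the claim, we see that the comparison of two items does not depend on the join. The claim then shows that this comparison is a total preorder $\preceq$. Clearly $(e,i)\prec(e,i')$ if $i<i'$. The positions of $Y$ will be the items, in any linear order that extends $\prec$.

For an item $\alpha=(e_0,i_0)$ and $X\in\AAA_{U\cup e_0}$ put $\ell_\alpha(X)=(N_{e_0}\hookrightarrow X)_*(i_0)$. For every morphism $g:X\to X'$ of $\AAA_{U\cup e_0}$ we have $g_*(\ell_\alpha(X))=\ell_\alpha(X')$, and hence
\begin{equation}\label{eq.pos}
g^*(\ell_\alpha(X'))=\ell_\alpha(X).
\end{equation}
So we get a functor $H_\alpha:\AAA_{U\cup e_0}\to\WW_{d-1}$ by letting $H_\alpha(X)$ be the coefficient of $H(X)$ at $\ell_\alpha(X)$, and $H_\alpha(g)$ the component of $H(g)$ at $\ell_\alpha(X')$. There are an object $Y_\alpha$ and morphisms
$$
c^\alpha_e:H_\alpha(T(e_0,e))\to Y_\alpha
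$$
such that $c^\alpha_e|(U\cup e_0\cup\{x\})$ is the same for all faces $e\ni x$. For $d=1$ this is trivial, since $\WW_0$ has only one morphism. For $d\ge2$ it is the induction hypothesis for $U\cup e_0$. Put $Y=(Y_\alpha)_\alpha$.

Fix a face $e$. For $\alpha=(e_0,i_0)$ write $T=T(e_0,e)$, let $g:N_e\hookrightarrow T$ be the inclusion, and put $w_e(\alpha)=g^*(\ell_\alpha(T))$. Then $w_e(e,i)=i$, and $g_*g^*\le\id$ gives $(e,w_e(\alpha))\preceq\alpha$. So the first $\alpha$ with $w_e(\alpha)=i$ satisfies $(e,i)\preceq\alpha\preceq(e,i)$. Hence $w_e$ is a rigid surjection. Let $c_e:H(N_e)\to Y$ have the surjection $w_e$, and let its component at $\alpha$ be the component of $H(g)$ at $\ell_\alpha(T)$ followed by $c^\alpha_e$.

Finally, let $x\in e$ and $S=U\cup e_0\cup\{x\}$. By \eqref{eq.join}, the inclusion of $N[U\cup\{x\}]$ into $T$ factors through $h:N[U\cup\{x\}]\hookrightarrow N[S]$. By \eqref{eq.pos}, the surjection of $c_e|(U\cup\{x\})$ sends $\alpha$ to $h^*(\ell_\alpha(N[S]))$. Its component at $\alpha$ is the component of $H(h)$ at $\ell_\alpha(N[S])$ followed by $c^\alpha_e|S$. Neither depends on the face $e\ni x$.
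\end{proof}

A \emph{cocone} on a family of objects $(P_s)_s$ is a family of morphisms $v_s:P_s\to Y$ with a common codomain, called its \emph{tip}. The next lemma says that $\WW_d$ has finite multicoproducts in the sense of Diers~\cite{Diers}, each with finitely many members.

\begin{LEM}\label{lem.types}
For each nonempty finite family $(P_s)_s$ of objects of $\WW_d$ there is a finite set of cocones on it, called \emph{types}, such that every cocone $(v_s)_s$ equals $(t\cdot\tau_s)_s$ for exactly one type $\tau$ and exactly one morphism $t$.
\end{LEM}
\begin{proof}
For $d=0$ this is trivial. Let $d\ge1$. A \emph{column} consists of a position $i_s$ of $P_s$ for each $s$, together with a type $\sigma$, in $\WW_{d-1}$, on the family of coefficients at these positions. There are finitely many columns. Consider the repetition-free lists of columns for which, for each $s$, reading off the $i_s$ gives a rigid surjection onto the positions of $P_s$. Such a list defines a cocone: its tip is the list of the tips of the $\sigma$'s, and its components are the $\sigma_s$. These finitely many cocones will be the types.

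A cocone $(v_s)_s$ with tip $Y$ assigns a column to each position $j$ of $Y$, namely the values at $j$ of its surjections and the type of its components at $j$. List the columns that occur in the order of their first occurrence. The map $w$ from the positions of $Y$ to this list is a rigid surjection. The list defines a type, since the surjections of the $v_s$ are rigid. Together with the factorizations in $\WW_{d-1}$, the map $w$ gives the required $t$. In any factorization through a type, the surjection of $t$ must send $j$ to its column. Its rigidity then forces the order of the list, and the components of $t$ are unique by induction.
\end{proof}

By uniqueness, composing a cocone with a morphism does not change its type.

\begin{proof}[Proof of Theorem~\ref{thm.main}, necessity]
Suppose that $(F,G,\Phi)$ is a pre-adjunction from $\OK$ to $\WW_d$ and that the obstruction $N$ has rank greater than $d$. We use $F$ and $\Phi$ on one representative of each isomorphism class only, and identify every ordered structure with its representative. Then $\AAA=\AAA_\0$ has finitely many objects.

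For $X\in\AAA$, an \emph{$X$-cocone} is a cocone $(v_S)_{S\subseteq X}$ on the family $(F(X[S]))_{S\subseteq X}$. It is \emph{coherent} if, for each $S$, the embedding $\Phi(v_S)$ is the restriction of $\Phi(v_X)$ to $S$. A \emph{scheme} assigns to each $X\in\AAA$ a type $\tau^X$ of $X$-cocones so that, for each $S\subseteq X$, the cocone $(\tau^X_{S'})_{S'\subseteq S}$ has type $\tau^{X[S]}$. A scheme defines a functor $H:\AAA\to\WW_d$. Namely, $H(X)$ is the tip of $\tau^X$, and $H(X[S]\hookrightarrow X)$ is the unique morphism with
\begin{equation}\label{eq.scheme}
\tau^X_{S'}=H(X[S]\hookrightarrow X)\cdot\tau^{X[S]}_{S'}\quad\text{for all }S'\subseteq S.
\end{equation}
Functoriality follows from uniqueness.

We make three choices. First, let $B_0\in\OK$ contain a copy of every member of $\AAA$. By Theorem~\ref{thm.transfer}, $\OK$ has the Ramsey property. So by (R1) there is a $B\in\OK$ such that, whenever the copies in $B$ of each $X\in\AAA$ are colored by types of $X$-cocones, all these colorings are constant on some copy of $B_0$.

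Second, apply Lemma~\ref{lem.glue} with $U=\0$ to the functor of every scheme. There are finitely many schemes and $\WW_d$ is directed. So we may assume that all the resulting families $(c_e)$ have the same tip $Y$, and that there is a morphism $u:F(B)\to Y$.

Third, apply (R1) in $\WW_d$, coloring each morphism $t'$ out of the tip of a type $\tau$ according to whether $t'\cdot\tau$ is coherent. We obtain $h:Y\to Y'$ such that, for each $X\in\AAA$ and each type $\tau$ of $X$-cocones, the coherence of $h\cdot t\cdot\tau$ does not depend on the morphism $t$ from the tip of $\tau$ to $Y$.

By (PA), for each $S\subseteq B$ with $|S|\le m$ there is a $v_S:F(B[S])\to F(B)$ such that $\Phi(h\cdot u\cdot v_S)$ is the restriction of $\Phi(h\cdot u)$ to $S$. So for each substructure $X$ of $B$ with at most $m$ vertices the cocone $(h\cdot u\cdot v_S)_{S\subseteq X}$ is coherent. Color $X$ by the type of $(v_S)_{S\subseteq X}$. On some copy of $B_0$ this color $\tau^X$ depends only on the isomorphism type of $X$. Since types are unchanged by composition, $X\mapsto\tau^X$ is a scheme. Let $H$ be its functor. By the choice of $h$, the cocone $h\cdot c\cdot\tau^X$ is coherent for \emph{every} $c:H(X)\to Y$.

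Now take the family $c_e:H(N[e])\to Y$ chosen for this scheme, and consider the embeddings
$$
\varphi_e=\Phi\big(h\cdot c_e\cdot\tau^{N[e]}_e\big):N[e]\to G(Y').
$$
By coherence and \eqref{eq.scheme}, the restriction of $\varphi_e$ to a vertex $x\in e$ is
$$
\Phi\Big(h\cdot(c_e|\{x\})\cdot\tau^{N[\{x\}]}_{\{x\}}\Big),
$$
which does not depend on $e$. So the $\varphi_e$ combine into a map $N\to G(Y')$ which is an embedding on every face. It is injective because $N$ is irreducible. Hence $N$ is isomorphic to some $N'\sqsubseteq G(Y')$, and $N\in\KK$ by monotonicity. This contradiction completes the proof.
\end{proof}

\begin{COR}\label{cor.levels}
Let $d\ge1$.

$(a)$ For a free amalgamation class $\KK$ in a finite binary language, $\OK\leT\WW_d$ if and only if all the obstructions have at most $2d+2$ vertices. In particular, for $n\ge3$, ordered $K_n$-free graphs admit a pre-adjunction to $\WW_d$ if and only if $n\le2d+2$, and to $\GR(A,X)$ if and only if $n\le4$.

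$(b)$ For $n>r\ge3$, ordered $K_n^{(r)}$-free $r$-uniform hypergraphs admit a pre-adjunction to $\WW_d$ if and only if $n\le rd+1$.

$(c)$ For $\KK$ as in Theorem~\ref{thm.main}, there is a nested pre-adjunction from $\OK$ to $\WW_1$ if and only if $\KK$ has finitely many obstructions up to isomorphism.

$(d)$ $\WW_d\leT\WW_{d+1}$, but $\WW_{d+1}\not\leT\WW_d$.
\end{COR}
\begin{proof}
Parts $(a)$ and $(b)$ follow from Theorem~\ref{thm.main} and Examples~\ref{ex.rank} and~\ref{ex.GR}. The obstructions which express that a structure is a graph or a hypergraph consist of one vertex or one face, so they have rank $1$. Part $(c)$ holds because the rank is finite and bounds the number of vertices. For $(d)$, use Theorem~\ref{thm.transfer}, the transitivity of $\leT$, and $(a)$ with $n=2d+3$.
\end{proof}

So, already for $\CC=\WW_1$, the hypothesis of Theorem~\ref{thm.transfer} becomes strictly weaker each time $d$ increases.

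\section{There is no strongest Ramsey category}\label{sec.top}

Corollary~\ref{cor.levels} leaves open whether some other category could play the role proposed in~\cite{DM} for $\WW_1$. We rule this out by comparing the growth of Ramsey numbers. In this section the language is relational, may be countable, and contains the symbol $<$.

A \emph{tree of copies} of a finite ordered structure $B$ is obtained as follows. Take a finite tree with a copy of $B$ at each node, and glue adjacent copies along isomorphisms between their substructures. Each relation, including $<$, is the union of the relations of the copies. Every irreducible substructure lies in one of the copies, so these are the tree amalgams of~\cite{HK}. We use the following case of a theorem of Hubi\v cka and Ne\v set\v ril~\cite{HN}, in the form presented in~\cite{HK}.

\begin{THM}[\cite{HN,HK}]\label{thm.HN}
Let $A$ and $B$ be finite linearly ordered relational structures and let $n\ge1$. There is a finite structure $C\longrightarrow(B)^A_2$ which has a homomorphism to a linearly ordered structure, and in which every substructure with at most $n$ vertices has a homomorphism to a tree of copies of $B$.
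\end{THM}

\begin{THM}\label{thm.top}
Let $\CC$ be a category with the Ramsey property, finite hom-sets and countably many objects up to isomorphism. Then there is a hereditary directed class $\DD$ of finite ordered relational structures, with countably many isomorphism types, such that $\DD$ has the Ramsey property and $\DD\not\leT\CC$.
\end{THM}
\begin{proof}
For objects $P,Q$ of $\CC$ with $\hom(P,Q)\ne\0$, let $b_{P,Q}(k)$ be the least value of $|\hom(Q,Y)|$ over all $Y\longrightarrow(Q)^P_k$. There are countably many such functions, so some function $g$ with positive integer values eventually exceeds each of them.

The language of $\DD$ will contain a binary symbol $E$. Call a set of vertices \emph{$k$-colorable} if it has a $k$-coloring with no monochromatic $E$-pair. The class $\DD$ will contain a two-vertex structure $B_0$ whose vertices form an $E$-pair and induce copies of the same structure $A$. Suppose that $\DD\leT\CC$. Then $\hom(F(A),F(B_0))\ne\0$ by (PA). By Theorem~\ref{thm.old}, for all large $k$ some member of $\DD$ contains at most $g(k)$ copies of $B_0$ whose union is not $k$-colorable. So it suffices to construct $\DD$ with the following property:
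\begin{itemize}
\item[$(*)$] for infinitely many $k$, every set of at most $2g(k)$ vertices in a member of $\DD$ is $k$-colorable.
\end{itemize}

We construct ordered structures $B_0\subseteq B_1\subseteq\cdots$ in growing finite languages, starting from a single $E$-pair. At step $i$ we are given a substructure $A_i$ of $B_i$. By the usual bookkeeping we arrange that every finite subset of $\bigcup_i B_i$ is the vertex set of $A_i$ for infinitely many $i$. Put $n_i=\max_{j\le i}2g(|B_j|)$.

For each isomorphism type $S$ of a nonempty substructure of $B_i$, add a new relation $R_S$ to $B_i$ that holds on the increasing enumerations of the copies of $S$. This does not change the isomorphisms between substructures of $B_i$. Let $C$ be given by Theorem~\ref{thm.HN} for $n_i$ and the expanded $A_i$ and $B_i$. The relation $<$ is acyclic on $C$, and we extend it to a linear order. Then, for each nonempty $Z\subseteq C$ which is not the support of an $R_S$-tuple, add a new relation that holds only on the increasing enumeration of $Z$. Call the result $B_{i+1}$. Embeddings of $A_i$ and $B_i$ into $C$ remain embeddings, so $B_{i+1}\longrightarrow(B_i)^{A_i}_2$. Identify $B_i$ with one of its copies in $B_{i+1}$.

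Let $\DD$ be the class of finite structures that embed into the union of the $B_i$, taken in the union of the languages. Later steps do not change the embeddings between substructures of $B_i$. Hence $\DD$ has the Ramsey property. In particular, $|B_i|\to\infty$.

\medskip
\emph{Claim. Every set $Z$ of at most $n_i$ vertices in a tree of copies of $B_{i+1}$ has an $E$-preserving map to a tree of copies of $B_i$.}

Restrict all the gluing isomorphisms to the vertices in $Z$. This does not change the structure on $Z$. Whenever a gluing is a restriction of the identity of $B_{i+1}$, merge the two copies. This gives another tree of copies and replaces $Z$ by a homomorphic image. By the definition of $B_{i+1}$, each remaining gluing identifies two $R_S$-tuples for some $S$, and their vertices lie in $Z$.

For each node $t$, view the part of $Z$ in the copy at $t$ as a substructure of $C$, and choose a homomorphism $h_t$ from it to a tree $T_t$ of copies of $B_i$. For adjacent $t$ and $t'$, the maps $h_t$ and $h_{t'}$ send the common $R_S$-tuple to $R_S$-tuples of $T_t$ and $T_{t'}$. Each of these enumerates a copy of $S$ inside one copy of $B_i$, so we can glue $T_t$ and $T_{t'}$ along them. The result of all these gluings is a tree of copies of $B_i$, and the $h_t$ combine into the required map. This proves the claim.

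\medskip
By induction, $E$ has no loops in any $B_i$. So a tree of copies of $B_i$ is $|B_i|$-colorable: proceed along the tree and color each copy injectively. Since $n_0\le n_1\le\cdots$, repeated use of the claim shows that every set of at most $n_i$ vertices in any $B_j$ has an $E$-preserving map to such a tree. Hence $(*)$ holds with the values $k=|B_i|$.
\end{proof}

If $\CC$ is also directed, the same proof gives a single class $\DD$ with no nested pre-adjunction to $\CC$ at all: choose $g$ to dominate the functions $b_{P,Q}$ of all the categories $\WW^d(\CC)$.

As a closing remark, both directions of Theorem~\ref{thm.main} use monotonicity. We do not know the exact number of levels, or whether finitely many suffice, for a general non-monotone free amalgamation class with relations of arity at least three.

\end{document}
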